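# Monopoles over 4-manifolds containing long necks: a short proof of compactness

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of Frøyshov's compactness theorem for Seiberg–Witten monopoles over $\mathrm{spin}^c$ 4-manifolds with long necks and tubular ends. One integration by parts against an exponential weight bounds the curvature locally, without any topological hypothesis. As a result, the two alternative hypotheses of the theorem can be replaced by a single cohomological condition which is weaker than either.

**AMS classification:** 57R58, 57R57. **Keywords:** Seiberg–Witten, monopoles, compactness, Floer homology.

## 1 Introduction

Stretch a $\mathrm{spin}^c$ 4-manifold along a collection of hypersurfaces, and perturb the monopole equations over each neck $[-T,T]\times Y$ by a closed 2-form on $Y$. One would like every sequence of monopoles with $T\to\infty$ to have a subsequence that breaks up into a monopole over the limiting manifold and finitely many gradient lines of the Chern–Simons–Dirac functional. Results of this kind are due to Kronheimer–Mrowka [8, 9], Morgan–Szabó–Taubes [11], Nicolaescu [12] and Marcolli–Wang [10].

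For non-exact 2-forms such compactness can fail. Frøyshov [6, Theorem 1.4] (see also [7, Part 1]) proved that it holds under either of two conditions, (B1) and (B2), with a separate argument for each. The first uses a global energy identity. The second uses Hodge theory in weighted Sobolev spaces and an induction over the graph describing the gluing. That graph has to be simply-connected and to satisfy a recursive Condition (C). Both arguments are followed by a study of exponential decay in Coulomb gauge.

Our proof treats the two cases together and has two main steps. The first is the inequality
$$\int\rho\,|da|^2\le4\int\rho\,|d^+a|^2,$$
valid for 1-forms $a$ and weights $\rho$ which vary slowly, and only along the necks and ends. The error term in the integration by parts is the Chern–Simons integral of a slice, and this is controlled by $da$ alone. Harmonic 1-forms, which are the reason for Condition (C), therefore play no role.

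The second step shows that the paths traced out by the monopoles along the necks and ends have uniformly bounded length. The whole sequence is then bounded in one global gauge, and the broken limit comes from the Arzelà–Ascoli theorem.

Several ingredients have earlier sources. The idea of starting from the pointwise bound on the self-dual curvature, using exponential weights, and deducing the energy bound afterwards is Frøyshov's [6, Section 5]. Taubes [15] controls the anti-self-dual curvature in a related way on cylinders over $T^3$. Our use of the weight follows Agmon [1], and inequality (7) below is the classical helicity bound [3]. The convexity argument of Section 4.1 is standard in Floer theory (see for instance [13]), and its logarithmic form goes back to Agmon–Nirenberg [2]. Matching of limits in temporal gauge is emphasized by Ye [16]. We have not found Lemma 3.1, or the theorem under Condition (B) below, in the literature.

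### 1.1 The Chern–Simons–Dirac functional

We use the definitions and conventions of [6], but none of its lemmas.

Let $Y$ be a closed, connected Riemannian $\mathrm{spin}^c$ 3-manifold with a closed 2-form $\eta$, and let $\vartheta$ be the corresponding Chern–Simons–Dirac functional. For $u\colon Y\to \mathrm U(1)$ one has
$$\vartheta(u(S))-\vartheta(S)=2\pi\int_Y\tilde\eta\wedge[u],\qquad \tilde\eta=\pi c_1(\mathcal L_Y)-[\eta].\tag{1}$$
Write $\mathcal R_Y$ for the set of critical points modulo gauge, and $\tilde{\mathcal R}_Y$ for the set of critical points modulo null-homotopic gauge transformations. As in [6], all critical points are assumed non-degenerate, so that the compact set $\mathcal R_Y$ is finite. The rationality assumption (O1) of [6] on $\tilde\eta$ will not be needed.

For $\alpha,\beta\in\tilde{\mathcal R}_Y$, let $\check M(\alpha,\beta)$ be the moduli space of monopoles over $\mathbb R\times Y$ from $\alpha$ to $\beta$, divided by translations. A *broken gradient line* from $\beta_0$ to $\beta_k$ is a sequence of $k\ge0$ elements $v_i\in\check M(\beta_{i-1},\beta_i)$ with $\beta_{i-1}\ne\beta_i$.

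### 1.2 Compactness and neck-stretching

Let $X$ be a Riemannian $\mathrm{spin}^c$ 4-manifold with tubular ends
$$[0,\infty)\times(\pm Y_j),\quad 1\le j\le r,\qquad\qquad[0,\infty)\times Y'_j,\quad 1\le j\le r'.$$
The 3-manifolds are as above, with closed 2-forms $\eta_j,\eta'_j$. Let $X_{:t}$ be the compact manifold obtained by cutting off all ends at $t$.

Given $T=(T_1,\dots,T_r)$, form $X^{(T)}$ by replacing the $j$-th pair of ends with a neck $[-T_j,T_j]\times Y_j$. The slice at $-T_j$ is attached where the end modelled on $Y_j$ began. Let $X^\#$ denote $X^{(T)}$ with all $T_j=1$.

The monopole equations are perturbed by a 2-form $\mu$ which equals $\eta_j$ or $\eta'_j$ over the respective necks and ends, and by further parameters $\mathfrak p_j,\mathfrak p'_j$ (Section 2.2). Fix positive constants $\lambda_j,\lambda'_j$ and consider the following condition.

**(B)** Some class in $H^2(X^\#;\mathbb R)$ restricts to $\lambda_j\tilde\eta_j$ on each $Y_j$ and to $\lambda'_j\tilde\eta'_j$ on each $Y'_j$.

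**Theorem 1.1.** *Assume (B). Let $\omega_n\in M(X^{(T(n))};\vec\alpha'_n)$, where $T_j(n)\to\infty$ for every $j$. Assume that the perturbation parameters are admissible for the vectors $\vec\alpha'_n$, and that*
$$\inf_n\sum_{j=1}^{r'}\lambda'_j\,\vartheta(\alpha'_{n,j})>-\infty.\tag{2}$$

*(i) Some subsequence chain-converges to a tuple $(\omega,\vec v_1,\dots,\vec v_r,\vec v'_1,\dots,\vec v'_{r'})$. Here $\omega$ lies in a moduli space $M(X;\vec\alpha_1,\vec\alpha_2,\vec\beta')$, each $\vec v_j$ is a broken gradient line from $\alpha_{1j}$ to $\alpha_{2j}$, and each $\vec v'_j$ is one from $\beta'_j$ to some $\gamma'_j\in\tilde{\mathcal R}_{Y'_j}$.*

*(ii) Whenever $\omega_n$ chain-converges to such a tuple, there are for all large $n$ gauge transformations of $X^{(T(n))}$, independent of $t$ over the ends, which carry $M(X^{(T(n))};\vec\alpha'_n)$ to $M(X^{(T(n))};\vec\gamma')$.*

This contains [6, Theorem 1.4]. Condition (B2) there is (B) together with the two hypotheses on the graph. Condition (B1) says that all $\lambda_j,\lambda'_j$ equal 1 and that some class $z$ restricts to the $[\eta_j]$ and $[\eta'_j]$. In that case (B) holds with the class $\pi c_1(\mathcal L)-z$. If $S^1\times Y$ is given two necks with $\tilde\eta_2=2\tilde\eta_1\ne0$, then (B) holds with $\lambda_1=2\lambda_2$, while (B1) and (B2) both fail.

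Chain-convergence is recalled in Definition 5.1 and admissibility in Definition 2.1. One point of interpretation should be recorded. In [6] admissibility is defined for one vector and assumed for each $\vec\alpha'_n$. The proof there applies it to all the $\omega_n$ and to limits formed along the sequence, that is, uniformly in $n$. We understand the hypothesis in this way, and Definition 2.1 makes it explicit.

The distinction disappears if the $\vec\alpha'_n$ take finitely many values, as they do when every $b_1(Y'_j)$ is zero. By the next theorem it also disappears for small perturbations, which are the only ones shown to be admissible in [6].

**Theorem 1.2.** *There is an $\epsilon>0$ such that perturbation parameters of $C^1$ norm less than $\epsilon$ are admissible for the set of all vectors $\vec\alpha'$.*

For $r=0$ the two theorems together give [6, Theorem 1.3].

### 1.3 Outline

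Section 2 recalls the definitions. Section 3 proves the weighted inequality and derives local bounds and an energy bound from it. Section 4 proves exponential decay and constructs the global gauge. The theorems are proved in Section 5. The analytic tools are the Weitzenböck formula, Sobolev embedding and interpolation, interior elliptic estimates, and Hodge theory on compact manifolds.

## 2 Moduli spaces

### 2.1 Critical points

At a configuration $S=(B,\Psi)$ over $Y$, the $L^2$ gradient and the Hessian of $\vartheta$ are
$$\nabla\vartheta_S=\big(*(\hat F_B+i\eta)-\tfrac12\sigma(\Psi,\Psi),\,-\partial_B\Psi\big),$$
$$H_S(b,\psi)=\big(*db-\sigma(\Psi,\psi),\,-b\Psi-\partial_B\psi\big).$$
Here $\partial_B$ is the Dirac operator and $\sigma$ is a pointwise symmetric bilinear map. The operator $H_S$ is symmetric. The adjoint of the infinitesimal gauge action is $\mathcal I_S^*(b,\psi)=-d^*b+i\langle i\Psi,\psi\rangle$, and (1) implies $\mathcal I^*_S\nabla\vartheta_S=0$. Both $H_S$ and $\mathcal I_S^*$ depend affinely on $S$, through terms of order zero.

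A critical point $\alpha$ is non-degenerate if $\mathcal I^*_\alpha\oplus H_\alpha$ is injective. This operator has injective symbol, and there are finitely many critical points up to gauge. We can therefore fix $\delta>0$ such that
$$\|\mathcal I^*_\alpha z\|_2+\|H_\alpha z\|_2\ge4\delta\|z\|_2\tag{3}$$
for all $z$ and all critical points $\alpha$ over any of the $Y_j,Y'_j$.

Set $\mathbf d(S,S')=\inf_u\|u(S)-S'\|_2$, the infimum being over null-homotopic $u$. This pseudometric is preserved when any one gauge transformation is applied to both arguments.

**Lemma 2.1.** *The group $H^1(Y;\mathbb Z)$ acts freely on $\tilde{\mathcal R}_Y$, and there is an $\epsilon_0>0$ such that $\mathbf d(\alpha,\beta)\ge\epsilon_0$ for distinct $\alpha,\beta\in\tilde{\mathcal R}_Y$.*

*Proof.* A gauge transformation $u$ shifts the harmonic part of the connection by the lattice vector $-2\pi i[u]$. This proves freeness, and gives the bound when $\alpha,\beta$ have the same image in $\mathcal R_Y$. Otherwise $\mathbf d(\alpha,\beta)$ is at least the $L^2$ distance between two distinct gauge orbits. That distance is positive [5, Section 4.2] and takes only finitely many values. ∎

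### 2.2 Perturbations

For each 3-manifold $Y$ we are given a map $h$ from configurations over $(-\frac12,\frac12)\times Y$ to some $\mathbb R^N$. For $S$ defined over a longer band, $h_S(t)$ is the value of $h$ on the restriction of $S$ to $(t-\frac12,t+\frac12)\times Y$. The functions $h_S$ are smooth, and we use the following of their properties.

- **(P1)** Each derivative of $h_S$ is bounded independently of $S$.
- **(P2)** If $S_n\to S$ in $C^1$ then $h_{S_n}\to h_S$ in $C^\infty$.
- **(P3)** $h_S$ is gauge invariant.

We are also given a compact set $\Xi\subset\mathbb R^N$ which contains no value $h(\underline\alpha)$. Here $\underline\alpha$ is the constant path at a critical point $\alpha$.

A *perturbation parameter* is a smooth 2-form $\mathfrak p$ on $\mathbb R^N\times Y$ with support in $\Xi\times Y$. Its pull-back by $h_S\times\mathrm{Id}$ is denoted $h_{S,\mathfrak p}$. By (P1), $\|h_{S,\mathfrak p}\|_{C^k}\le C_k\|\mathfrak p\|_{C^k}$.

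Fix a smooth function $\mathfrak q\colon X\to[0,1]$ which vanishes on $X_{:3/2}$ and equals 1 outside $X_{:3}$. We always assume $T_j\ge4$, so that $\mu$ and $\mathfrak q$ carry over to $X^{(T)}$. The monopole equations for $S=(A,\Phi)$ are
$$(\hat F_A+i\mu+i\mathfrak q\,h_{S,\mathfrak p})^+=Q(\Phi),\qquad D_A\Phi=0.\tag{4}$$
Here $Q$ is quadratic with $Q(\Phi)\Phi=\frac12|\Phi|^2\Phi$, and $\mathfrak p$ is the parameter belonging to the neck or end in question. Over $\mathbb R\times Y$ one takes $\mu=\eta$ and $\mathfrak q=1$.

By a *cylinder* we mean a neck or an end of $X^{(T)}$. We write it as $J\times Y$, with $J=[-T_j,T_j]$ or $J=[0,\infty)$, and we write $S(t)$ for the restriction of $S$ to $\{t\}\times Y$. A monopole is *genuine* over a band if $\mathfrak q\,h_{S,\mathfrak p}$ vanishes there. In temporal gauge, (4) then reads
$$\partial_tS=-\nabla\vartheta_{S(t)}.\tag{5}$$

### 2.3 Moduli spaces and admissibility

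The space $M(X^{(T)};\vec\alpha')$ consists of the gauge classes of solutions of (4) which differ from $\underline\alpha'_j$ over the $j$-th end by an element of $e^{-wt}L^p_1$. Here $p>4$, and the weights $w\ge0$ are small, and positive at reducible limits. We take "small" to include $w<\delta$. Moduli spaces over $X$ and $\mathbb R\times Y$ are defined likewise, and we work with smooth representatives.

Over an end with limit $\alpha$, such a representative has three evident properties:

- $S(t)$ converges uniformly to a representative of $\alpha$;
- the curvature is bounded in $L^2$ over unit balls;
- the mean of $\vartheta(S(t))$ over $[s,s+1]$ tends to $\vartheta(\alpha)$ as $s\to\infty$.

Conversely, a smooth solution defines a point of a moduli space if over each end it differs from some $\underline\alpha$ by $O(e^{-\delta|t|})$, together with first derivatives.

A configuration over $[-1,1]\times Y$ is *regular* if either $\partial_t\vartheta(S(t))<0$ for all $t$, or $S$ is gauge equivalent to some $\underline\alpha$.

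**Definition 2.1.** The perturbation parameters are *admissible* for a set $\mathcal A$ of vectors if the following holds for some $t_0$. Restrict the elements of the spaces $M(X^{(T)};\vec\alpha')$, with $\vec\alpha'\in\mathcal A$ and all $T_j\ge t_0$, to bands $[t-1,t+1]\times Y$ lying in cylinders. Then every $C^\infty$ limit of such restrictions, up to translation and gauge, is regular.

In particular, for these monopoles $\vartheta(S(t))$ is non-increasing along each cylinder, and it tends to $\vartheta(\alpha'_j)$ along the $j$-th end. We call $\vartheta(S(s))-\vartheta(S(s'))$ the *drop* of $S$ over $[s,s']$, allowing $s'=\infty$ on an end. The drop is gauge invariant.

## 3 Local compactness

Constants in this section are independent of $T$, of $\vec\alpha'$ and of the monopole. Fix a spin connection $A_o$ over $X$ which is pulled back from the 3-manifolds over the ends, using the same connection for $Y_j$ and $-Y_j$. It induces a connection $A_o$ over every $X^{(T)}$. Norms of a configuration $(A,\Phi)$ will mean norms of $(A-A_o,\Phi)$, computed with $A_o$.

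### 3.1 A weighted inequality

**Lemma 3.1.** *There is a constant $C$ with the following property. If $a$ is a smooth real 1-form on $X^{(T)}$ such that $da$ is bounded in $L^2$ over unit balls, then for every point $x$*
$$\|da\|_{L^2(B(x,1))}\le C\|d^+a\|_\infty.\tag{6}$$

*Proof.* There is a $\Lambda>0$ such that
$$\Big|\int_Yb\wedge db\Big|\le\Lambda^{-1}\|db\|_2^2\tag{7}$$
for all 1-forms $b$ on any of the $Y_j,Y'_j$. Indeed, neither side changes when a closed form is added to $b$, and coexact forms satisfy $\|b\|_2\le\Lambda^{-1}\|db\|_2$ for suitable $\Lambda$.

Collapse each component of $X_{:0}$, and each slice of each cylinder, to a point. This maps $X^{(T)}$ onto a metric graph. Let $\ell$ be the distance in this graph from the image of $x$, pulled back to $X^{(T)}$, and set
$$\rho=e^{-\Lambda\ell/2},$$
with $\rho=0$ on components not containing $x$. The function $\rho$ is Lipschitz and is locally constant on $X_{:0}$. On a cylinder it depends only on $t$, and $|\rho'|\le\frac12\Lambda\rho$.

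On $B(x,1)$ we have $\rho\ge e^{-\Lambda/2}$. On each cylinder, $\rho$ is dominated by a sum of at most three functions $e^{-\Lambda|t-s|/2}$, where $s$ is an endpoint of $J$ or the coordinate of $x$. Hence $\int\rho\le C$, and $\int\rho|da|^2$ is finite.

Let $a_t$ be the pull-back of $a$ to a slice. Stokes' theorem and (7) give
$$\Big|\int\rho\,da\wedge da\Big|=\Big|\sum_{\text{cylinders}}\int_J\rho'(t)\Big(\int_Ya_t\wedge da_t\Big)dt\Big|\le\frac12\int\rho|da|^2.$$
There is no contribution from infinity: by (7) the boundary term $\rho(t)\int_Ya_t\wedge da_t$ is integrable in $t$, so it tends to zero along some sequence. Since $|da|^2\,\mathrm{vol}=2|d^+a|^2\,\mathrm{vol}-da\wedge da$, we obtain
$$\int\rho|da|^2\le4\int\rho|d^+a|^2\le C\|d^+a\|^2_\infty.\qquad∎$$

### 3.2 Local bounds

We recall the usual Coulomb gauge for abelian connections (compare [9, Section 5.1]).

**Lemma 3.2.** *Over a compact Riemannian $\mathrm{spin}^c$ manifold $W$ with boundary, every smooth spin connection is gauge equivalent to some $A_o+a$ with $d^*a=0$ and*
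$$\|a\|_{L^2_{k+1}}\le C_k\big(1+\|da\|_{L^2_k}\big)\quad\text{for all }k\ge0.$$

*Proof.* Solve the Neumann problem to make $a$ coclosed with zero normal component. Then apply a harmonic map $W\to\mathrm U(1)$ to move the harmonic part of $a$ into a fixed fundamental domain for the lattice $2\pi iH^1(W;\mathbb Z)$. The inequality is now the elliptic estimate for $d+d^*$ with this boundary condition [14]. ∎

**Proposition 3.1.** *Let $W$ be $X_{:3}$, or a band of fixed length in a cylinder, and let $W'$ be a fixed compact subset of its interior. Every $[S]\in M(X^{(T)};\vec\alpha')$ has a representative over $W$ with $d^*(A-A_o)=0$ and*
$$\|S\|_{C^{k,1/2}(W')}\le C_k\quad\text{for all }k\ge0.$$
*The constant $C_k$ depends on the perturbation parameters only through a bound for their $C^k$ norms. In particular,*
$$|\nabla^k\hat F_A|+|\nabla_A^k\Phi|\le C'_k\quad\text{on }X^{(T)}.\tag{8}$$

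*Proof.* As in [8], the Weitzenböck formula and (4) give
$$\tfrac12\Delta|\Phi|^2\le C|\Phi|^2-\tfrac12|\Phi|^4,$$
where $\Delta$ is the positive Laplacian. This bounds $|\Phi|$ at a maximum. If there is no maximum, then $\sup|\Phi|$ is the supremum of the spinor of one of finitely many critical points. So $\Phi$ is uniformly bounded, and by (4) so is $\hat F_A^+$.

Lemma 3.1, applied to $i(A-A_o)$, now bounds $\hat F_A$ in $L^2(W)$. In the gauge of Lemma 3.2, the form $a=A-A_o$ is bounded in $L^2_1(W)$, and
$$(d^*+d^+)a=Q(\Phi)-(\hat F_{A_o}+i\mu+i\mathfrak q\,h_{S,\mathfrak p})^+,\qquad D_{A_o}\Phi=-a\cdot\Phi.$$
Interior estimates bound first $a$ and then $\Phi$ in $L^8_1$. Since $L^8_m$ is an algebra for $m\ge1$, induction bounds $(a,\Phi)$ in $L^8_{k+1}(W')\subset C^{k,1/2}(W')$.

Finally, the left side of (8) is gauge invariant, and $X^{(T)}$ is covered by $X_{:2}$ and the middle halves of bands of length 4. ∎

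### 3.3 The energy bound

Condition (B) is used only in the next proposition.

**Proposition 3.2.** *Under the hypotheses of Theorem 1.1 there is a constant $E$ such that, for all large $n$, the drop of $\omega_n$ over each cylinder is at most $E$.*

*Proof.* For a configuration $S$ over $X_{:0}\subset X^{(T)}$ set
$$\mathcal E(S)=\sum_j\lambda_j\big(\vartheta(S|_{\{-T_j\}\times Y_j})-\vartheta(S|_{\{T_j\}\times Y_j})\big)+\sum_j\lambda'_j\,\vartheta(S|_{\{0\}\times Y'_j}).$$
Let $\tilde z$ be the class in (B). By (1), a gauge transformation $u$ of $X_{:0}$ changes $\mathcal E$ by
$$2\pi\int_{\partial X_{:0}}\tilde z\wedge[u]=0.$$
We may therefore evaluate $\mathcal E(\omega_n)$ in the gauge of Proposition 3.1, which shows that it is bounded. By (2), the quantity $\mathcal E(\omega_n)-\sum_j\lambda'_j\vartheta(\alpha'_{n,j})$ is bounded above. It is a combination, with fixed positive coefficients, of the drops over the cylinders. For large $n$ these drops are non-negative, by admissibility. ∎

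## 4 Exponential decay

### 4.1 A differential inequality

Let $S$ be a smooth solution of (5) over a band, and set
$$V=\partial_tS,\qquad g(t)=\|V(t)\|_2^2=-\partial_t\vartheta(S(t)),\qquad H=H_{S(t)}.$$
Then $\partial_tV=-HV$, and $\partial_tH$ is an operator of order zero bounded by $C|V|$. Since $H$ is symmetric,
$$g'=-2\langle HV,V\rangle,\qquad g''\ge4\|HV\|_2^2-C\|V\|_\infty\,g.\tag{9}$$

Fix representatives of the points of $\mathcal R_Y$. Call a configuration over $Y$ *$\epsilon$-critical* if, after a gauge transformation, it is within $C^1$ distance $\epsilon$ of one of them.

**Lemma 4.1.** *There is an $\epsilon_1>0$ such that $g''(t)\ge16\delta^2g(t)$ whenever $S(t)$ is $\epsilon_1$-critical.*

*Proof.* After a $t$-independent gauge transformation, $\|S(t)-\alpha\|_{C^1}\le\epsilon_1$. Then $\|V\|_\infty=\|\nabla\vartheta_{S(t)}\|_\infty\le C\epsilon_1$. Because $\mathcal I^*_{S(t)}V=0$, inequality (3) gives $\|HV\|_2\ge(4\delta-C\epsilon_1)\|V\|_2$. Now use (9) and take $\epsilon_1$ small. ∎

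### 4.2 Estimates over necks and ends

For the rest of Section 4 assume the hypotheses of Theorem 1.1, and let $S_n=(A_n,\Phi_n)$ represent $\omega_n$. Discard finitely many $n$, so that Definition 2.1 and Proposition 3.2 apply to all that remain. Constants will be independent of $n$.

**Lemma 4.2.** *There is a $\kappa>0$ with the following property. If $[t-2,t+2]\subset J$ and the drop of $S_n$ over $[t-1,t+1]$ is less than $\kappa$, then $S_n(t)$ is $\epsilon_1$-critical and $S_n$ is genuine near $\{t\}\times Y$.*

*Proof.* Otherwise there is a sequence of counterexamples whose drops tend to zero. By Proposition 3.1, a subsequence converges in $C^\infty$ over $[-1,1]\times Y$ after translations and gauge transformations. The limit is regular and has zero drop, so it is gauge equivalent to some $\underline\alpha$. The middle slices are therefore eventually $\epsilon_1$-critical. By (P2) and (P3) the corresponding values of $h$ tend to $h(\underline\alpha)$, so they eventually lie outside the closed set $\Xi$. This is a contradiction. ∎

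Call $t$ *heavy* for $S_n$ if $[t-2,t+2]\subset J$ and the drop over $[t-1,t+1]$ is at least $\kappa$. On each cylinder choose a maximal set of heavy points at mutual distance at least 2. Let $D_n\subset J$ consist of these points and the endpoints of $J$. By monotonicity and Proposition 3.2,
$$\#D_n\le E/\kappa+2.\tag{10}$$

**Proposition 4.1.** *The monopole $S_n$ is genuine where $\operatorname{dist}(t,D_n)>2$. In temporal gauge,*
$$\|\partial_tS_n(t)\|_2\le Ce^{-2\delta\operatorname{dist}(t,D_n)}\quad\text{for all }t\in J.\tag{11}$$

*Proof.* In temporal gauge, $\partial_tS_n$ consists of components of $\hat F_{A_n}$ and $\nabla_{A_n}\Phi_n$. So $g=\|\partial_tS_n\|_2^2$ is uniformly bounded, by (8).

Let $(s,s')$ be a component of $\{\operatorname{dist}(t,D_n)>2\}$. It contains no heavy point, by maximality. By Lemmas 4.2 and 4.1, $S_n$ is genuine and $g''\ge16\delta^2g$ on $(s,s')$. The maximum principle gives
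$$g(t)\le C\big(e^{-4\delta(t-s)}+e^{-4\delta(s'-t)}\big).$$
If $s'=\infty$, apply this on finite subintervals and pass to the limit. ∎

### 4.3 A global gauge

**Proposition 4.2.** *After gauge transformations of $X^{(T(n))}$, the $S_n$ are in temporal gauge on all cylinders and satisfy, for every $k$,*
$$\|S_n\|_{C^k(X^{(T(n))})}\le C_k,\qquad\|\partial_tS_n(t)\|_{C^k(Y)}\le C_ke^{-\delta\operatorname{dist}(t,D_n)}.\tag{12}$$

*Proof.* Any connection can be put in temporal gauge on all cylinders at once. To do so, prolong $t$ slightly into $X_{:0}$ as a collar coordinate, integrate the $dt$-component, cut off in the collar, and exponentiate. Do this for $A_n$, and let $B(t)$ be the resulting path of connections along a cylinder.

The 1-form $\partial_tB$ is a component of the curvature, so (8) bounds all its derivatives. Combining this with (11) and the interpolation inequality
$$\|z\|_{C^k(Y)}\le C\|z\|_2^{1/2}\|z\|_{L^2_{2k+4}}^{1/2}\tag{13}$$
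gives $\|\partial_tB\|_{C^k}\le C_ke^{-\delta\operatorname{dist}(t,D_n)}$. Integrating and using (10), we find
$$\|B(t)-B(t')\|_{C^k}\le C_k\quad\text{for all }t,t'\in J.\tag{14}$$

This allows us to shorten the necks. Let $W$ be the fixed compact manifold obtained from $X^\#$ by cutting off its ends at $t=1$. Choose a smooth function $\chi$ on $[-1,1]$ equal to 0 near $-1$ and to 1 near $1$. Define a connection $A^\#$ over $W$ to be $A_n$ away from the necks, and
$$(1-\chi(t))\,B(t+1-T_j(n))+\chi(t)\,B(t-1+T_j(n))$$
on the neck $[-1,1]\times Y_j$. By (8) and (14), its curvature is bounded in every $C^k$.

Lemma 3.2 provides $u\colon W\to\mathrm U(1)$ such that $u(A^\#)$ is bounded in every $C^k$. The construction in the first paragraph preserves such bounds on $W$, so we may assume that $u(A^\#)$ is temporal on the necks and truncated ends. Since $A^\#$ is temporal there too, $u$ is independent of $t$ on them. Hence $u$ defines a smooth gauge transformation of $X^{(T(n))}$.

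The connection $u(A_n)$ is bounded in every $C^k$ over $X_{:0}$. By (14) it is then bounded in $C^k(Y)$ on every slice of every cylinder, and (8) bounds its $t$-derivatives. Given these bounds on the connection, (8) bounds $u\Phi_n$ in every $C^k$. This proves the first inequality in (12). The second follows from the first by (11) and (13). ∎

## 5 Global compactness

### 5.1 Chain-convergence

We recall the definition from [6, Section 7.1], treating necks and ends together. Compact subsets of $X$ are regarded as subsets of $X^{(T(n))}$ for large $n$.

**Definition 5.1.** Consider a tuple as in Theorem 1.1. The sequence $\omega_n=[S_n]$ *chain-converges* to it if there are maps $u_n\colon X^{(T(n))}\to\mathrm U(1)$ such that

(i) $u_n(S_n)$ converges in $C^\infty_{\rm loc}(X)$ to a representative of $\omega$,

and if the following holds for each cylinder. Let $(v_1,\dots,v_k)$ be its broken gradient line, with $v_i\in\check M(\beta_{i-1},\beta_i)$. Then $\vartheta(\beta_{i-1})>\vartheta(\beta_i)$, and there are maps $u_{n,i}\colon\mathbb R\times Y\to\mathrm U(1)$ and times
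$$\inf J=t_{n,0}<t_{n,1}<\dots<t_{n,k+1}=\sup J$$
such that

(ii) $t_{n,i+1}-t_{n,i}\to\infty$ for $0\le i\le k$;

(iii) $u_{n,i}(S_n(\,\cdot+t_{n,i}))$ converges in $C^\infty_{\rm loc}$ to a representative of $v_i$, for $1\le i\le k$;

(iv) for $0\le i\le k$, the drop of $S_n$ over the *gap* $G_{n,i}(\tau)=[t_{n,i}+\tau,\,t_{n,i+1}-\tau]$ tends to zero when one takes first $\limsup_{n\to\infty}$ and then $\tau\to\infty$.

On an end, $t_{n,k+1}=\infty$ and the last gap is a half-line.

### 5.2 Proof of Theorem 1.1

**Part (i).** Put the $S_n$ in the gauge of Proposition 4.2. By the Arzelà–Ascoli theorem, a subsequence converges in $C^\infty_{\rm loc}(X)$ to a configuration $S$, which solves (4) by (P2). We now treat the cylinders one at a time, passing to further subsequences as needed.

By (10) we may assume that $\#D_n$ is constant, and that each distance between consecutive points of $D_n$ is either bounded or tends to infinity. Then $D_n$ splits into clusters of bounded diameter whose mutual distances tend to infinity. Choose one point from each cluster, taking the endpoint of $J$ if the cluster contains one. On an end, add the point $\infty$.

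This defines times $t_{n,0}<\dots<t_{n,k+1}$ satisfying Definition 5.1(ii), and $t_{n,1},\dots,t_{n,k}$ are heavy. With new constants, (12) becomes
$$\|\partial_tS_n(t)\|_{C^m}\le C_m\exp\big(-\delta\min_i|t-t_{n,i}|\big).\tag{15}$$

By (12) we may assume that $S_n(\,\cdot+t_{n,i})$ converges in $C^\infty_{\rm loc}$ to some $S^i$ whenever $t_{n,i}$ is finite. For $1\le i\le k$, the limit $S^i$ is a monopole over $\mathbb R\times Y$. The limit $S^0$, and on a neck also $S^{k+1}$, is the restriction of $S$ to the corresponding end of $X$.

By (15), $\|\partial_tS^i(t)\|_{C^m}\le C_me^{-\delta|t|}$. So $S^i(t)$ converges in every $C^m$, at the rate $e^{-\delta|t|}$, at each infinite end of its domain. The limits are critical points, because $S^i$ satisfies (5) for large $|t|$ by Proposition 4.1. Thus $S$ and $S^1,\dots,S^k$ represent elements of moduli spaces.

Let $\beta_i$ be the limit of $S^i$ at $+\infty$, for $0\le i\le k$. By (15), the path $S_n$ has $C^m$ length at most $Ce^{-\delta\tau}$ over $G_{n,i}(\tau)$. Letting $n\to\infty$ and then $\tau\to\infty$ shows that $\beta_i$ is also the limit at $-\infty$ of $S^{i+1}$, whenever the latter is defined.

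For large $\tau$ the drop over the gap is $\int\|\partial_tS_n\|_2^2\,dt\le Ce^{-2\delta\tau}$, which gives Definition 5.1(iv). Finally, $\vartheta(\beta_{i-1})-\vartheta(\beta_i)\ge\kappa$ for $1\le i\le k$, since $t_{n,i}$ is heavy and $\vartheta$ is monotone along $S^i$. So $S^1,\dots,S^k$ form a broken gradient line with the required endpoints, and the subsequence chain-converges.

**Part (ii).** Let $S_n$ again be representatives as in Section 2.3, and suppose we are given data as in Definition 5.1. Consider the $j$-th end, where $\beta_k=\gamma'_j$, and let $u_{n,0}$ be the restriction of $u_n$ to it.

By Definition 5.1(iv) there is a $\tau_0$ such that, for large $n$, the drop over each $G_{n,i}(\tau_0)$ is less than $\kappa$. Then $G_{n,i}(\tau_0+1)$ contains no heavy point, so
$$\operatorname{dist}(G_{n,i}(\tau),D_n)\ge\tau-\tau_0-1.$$
Temporal gauge is reached by a null-homotopic transformation. Hence (10) and (11) show that, for $\tau$ large and then $n$ large, any two slices of $S_n$ over $G_{n,i}(\tau)$ are at $\mathbf d$-distance less than $\epsilon_0/3$.

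Fix such a $\tau$, taking it so large that the slices at $\pm\tau$ of the limits in Definition 5.1(i) and (iii) are at distance less than $\epsilon_0/3$ from their asymptotic values. For large $n$ we then have
$$\mathbf d\big(S_n(t_{n,i}+\tau),\,u_{n,i}^{-1}(\beta_i)\big)<\epsilon_0/3\qquad(0\le i\le k),$$
$$\mathbf d\big(S_n(t_{n,i+1}-\tau),\,u_{n,i+1}^{-1}(\beta_i)\big)<\epsilon_0/3\qquad(0\le i<k).$$
By Lemma 2.1, $u_{n,i}$ and $u_{n,i+1}$ are homotopic on $Y'_j$ for $i<k$. On the last gap $S_n(t)\to\alpha'_{n,j}$, so the same lemma gives $\alpha'_{n,j}=u_{n,k}^{-1}(\beta_k)$.

Therefore $u_n(\alpha'_{n,j})=\gamma'_j$ in $\tilde{\mathcal R}_{Y'_j}$, for every $j$ and all large $n$. Any map homotopic to $u_n$ and independent of $t$ over the ends is a gauge transformation of the required kind. ∎

### 5.3 Proof of Theorem 1.2

We first note that a genuine monopole over a band is either gauge equivalent to some $\underline\alpha$ or has $\partial_t\vartheta<0$ throughout. Indeed, in temporal gauge, (9) and the Cauchy–Schwarz inequality give
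$$(\log g)''\ge-C\|V\|_\infty$$
wherever $g>0$. So $\log g$ cannot tend to $-\infty$ at a finite time, and $g$ vanishes either everywhere or nowhere.

**Claim 5.1.** *There is an $\epsilon>0$ such that the following holds for all perturbation parameters of $C^1$ norm less than $\epsilon$. If $[S]\in M(X^{(T)};\vec\alpha')$ and $\partial_t\vartheta(S(t))>-\epsilon$ at a time $s$ on some cylinder, then $S$ is genuine near $\{s\}\times Y$.*

*Proof of claim.* Otherwise there are counterexamples $(S_n,s_n)$ with $\epsilon=1/n$. They must satisfy $h_{S_n}(s_n)\in\Xi$, and also $\operatorname{dist}(s_n,\partial J)\ge\frac32$ by the choice of $\mathfrak q$.

Apply Proposition 3.1 with $k=1$ to the bands $[s_n-1,s_n+1]\times Y$. After translation, a subsequence converges in $C^1$ over $[-\frac34,\frac34]\times Y$ to a genuine monopole in Coulomb gauge, which is smooth by elliptic regularity. The limit has $\partial_t\vartheta\ge0$ at $t=0$, so it is gauge equivalent to some $\underline\alpha$. Hence $h_{S_n}(s_n)\to h(\underline\alpha)\notin\Xi$, a contradiction. ∎

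Take $\epsilon$ as in the claim and $t_0=4$. Let $\tilde S$ be a limit as in Definition 2.1, and let $K\subset[-1,1]$ be the closed set where $\partial_t\vartheta(\tilde S(t))\ge0$.

If $s\in K$, then the approximating monopoles eventually satisfy $\partial_t\vartheta>-\epsilon$ on a fixed neighbourhood of $s$. By the claim they are genuine there, and hence so is $\tilde S$. By the first paragraph of this subsection, $\tilde S$ is stationary near $s$, up to gauge. So $K$ is open as well as closed.

Either $K$ is empty, or $K=[-1,1]$ and $\tilde S$ is gauge equivalent to some $\underline\alpha$. In both cases $\tilde S$ is regular. ∎
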